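\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of Croot's Theorem on the Oscillations of Multiplicative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Croot proved that a completely multiplicative function with values $\pm 1$ and
mean value zero changes sign more than $x\exp(-7(\log\log x)\sqrt{\log x})$ times
up to $x$, for all large $x$. We give a one-page proof that uses only calculus and
the parity of binomial coefficients. It yields the better bound
$x\exp(-4\sqrt{\log x})$, and applies to every such function other than the
constant $1$, whatever its mean value.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $f(n)$ be a completely multiplicative function with values $\pm 1$. Call a
positive integer $n$ a {\it sign change} if $f(n)=-f(n+1)$, and let $N(x)$ be the
number of sign changes $n \leq x$. How large must $N(x)$ be if $f$ is not
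identically $1$?

A few sign changes are easy to find. If $f(q)=-1$, then $f(M)=-f(qM)$ for every
integer $M \geq 1$, and so
\begin{equation}\label{trivial}
\mbox{the interval $[M,qM)$ contains a sign change.}
\end{equation}
This gives only $N(x) \gg \log x$. For the Liouville function, Harman, Pintz and
Wolke \cite{hpw} obtained $N(x) > x/\log^{7+o(1)}x$. For general $f$, Hildebrand
\cite{hildebrand2} obtained $N(x) \gg x/(\log\log x)^4$ along an unbounded sequence
of $x$. Croot \cite{croot} proved that if $\sum_{n \leq x} f(n)=o(x)$, then for all
sufficiently large $x$,
\begin{equation}\label{croot_bound}
N(x) > \frac{x}{L(x)^7}, \qquad \mbox{where } L(x)=\exp\bigl((\log\log x)\sqrt{\log x}\bigr).
\end{equation}
His proof uses the Prime Number Theorem, an algorithm that approximates real
numbers by products of ratios of primes, and a theorem of Hildebrand
\cite{hildebrand} on averages over short intervals.

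Much more is now known, by much deeper methods. Matom\"aki and Radziwi\l\l\
\cite[Corollary 3]{mr} proved that $N(x) \gg x$ for every $f \not\equiv 1$, using
Hal\'asz's theorem, a zero-free region for the zeta function and large value
estimates for Dirichlet polynomials. Their shorter note \cite{mrnote} treats
intervals of length $x^\delta$ for fixed $\delta>0$, which is not enough for
(\ref{croot_bound}). A recent preprint \cite{openai} proves the two-point Chowla and
Elliott conjectures for ordinary averages.

Our aim is a proof of (\ref{croot_bound}) that is short and needs none of these
results. We prove the following:

\begin{thm}\label{main_theorem}
Let $f(n)$ be a completely multiplicative function with values $\pm 1$, and suppose
that $f(q)=-1$ for some positive integer $q$. Then, for all $x$ sufficiently large
in terms of $q$,
$$
N(x) > x\exp\bigl(-4\sqrt{\log x}\bigr).
$$
\end{thm}

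This contains Croot's theorem, because a function of mean value zero takes the
value $-1$, and $L(x)^7 > \exp(4\sqrt{\log x})$ once $\log\log x \geq 1$.
\bigskip

\noindent {\bf Remark:} Croot suggested that a bound of this shape might be within
reach, and that losing only a power of $\log x$ would need new ideas. The method
below can be pushed that far: in Section \ref{log_section} we show that, under the
hypotheses of Theorem \ref{main_theorem},
\begin{equation}\label{log_bound}
N(x) > \frac{x}{33\,q\log^6 x}
\end{equation}
for all large $x$. The proof of Theorem \ref{main_theorem} is contained in Sections
\ref{main_section}--\ref{prop_2_section} and does not use this refinement.
\bigskip

We keep one idea from \cite[Proposition 1]{croot}. If sign changes are rare, then
moving from a typical point $t$ to the point $ta/b$, with $a$ and $b$ small,
multiplies the local value of $f$ by $f(ab)$, and such moves can be composed. Croot
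uses moves with $f(ab)=1$. He must therefore reach every ratio in an interval, and
then find by averaging a ratio at which $f$ often disagrees with itself.

We instead write down a single sequence of moves that returns almost exactly to its
starting point with the sign reversed. Its total ratio is
\begin{equation}\label{product}
\prod_{j=0}^{k} (km+j)^{(-1)^j\binom{k}{j}},
\end{equation}
where $k$ is a power of $2$ and $m$ is one of the sign changes supplied by
(\ref{trivial}). For $k=2$ this is $2m(2m+2)/(2m+1)^2$. Two classical facts do the
work. The logarithm of (\ref{product}) is a $k$th difference, and so is tiny. Only
the first and last exponents are odd, and so the sign is $f(m)f(m+1)=-1$. We have
not seen this product applied to sign changes before.

\section{Proof of Theorem \ref{main_theorem}.}\label{main_section}

An {\it $(s,H)$-chain for $x$} is a list of positive integers
$a_1,b_1,\ldots,a_s,b_s \leq H$ such that the ratios
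$$
r_0=1, \qquad r_i=\frac{a_1\cdots a_i}{b_1\cdots b_i} \quad (1 \leq i \leq s)
$$
satisfy the following three conditions:
\begin{itemize}
\item[(a)] $1/2 \leq r_i \leq 2$ for all $i$;
\item[(b)] $|r_s-1| \leq 1/x$;
\item[(c)] $f(a_1b_1\cdots a_sb_s)=-1$.
\end{itemize}
The first proposition says that a chain forces many sign changes, and the second
provides a chain.

\begin{prop}\label{prop_1}
If there is an $(s,H)$-chain for $x$, and $1 \leq H \leq x/2$, then
$$
N(x) \geq \frac{x}{16(s+1)H}.
$$
\end{prop}

\begin{prop}\label{prop_2}
If $k \geq 2$ is a power of $2$ and $1 \leq x \leq 2^{k^2}$, then there is a
$(2^{k-1},\,qk2^k)$-chain for $x$.
\end{prop}

Given a large $x$, let $k$ be the power of $2$ with
$$
\sqrt{\frac{\log x}{\log 2}}\ \leq\ k\ <\ 2\sqrt{\frac{\log x}{\log 2}}.
$$
Then $x \leq 2^{k^2}$ and $qk2^k \leq x/2$, so the two propositions give
$$
N(x)\ \geq\ \frac{x}{16qk4^k}\ >\ \frac{x}{16qk}
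\exp\bigl(-4\sqrt{\log 2}\,\sqrt{\log x}\bigr).
$$
Since $\sqrt{\log 2}<1$ and $k \ll \sqrt{\log x}$, the theorem follows. \qed

\section{Proof of Proposition \ref{prop_1}.}

Fix a real number $t \in (0,x/4]$. For $0 \leq i \leq s$, let $W_i$ be the set of
positive integers $n$ with $|n-r_it| \leq H$. We claim that $f$ is non-constant on
at least one $W_i$.

Suppose instead that $f$ takes a single value $\epsilon_i$ on each $W_i$. For
$1 \leq i \leq s$, put
$$
u_i = \lceil r_{i-1}t/b_i \rceil = \lceil r_it/a_i \rceil.
$$
Then $b_iu_i \in W_{i-1}$ and $a_iu_i \in W_i$, and so
$$
\epsilon_{i-1}\epsilon_i = f(b_iu_i)f(a_iu_i) = f(a_ib_i).
$$
Multiplying these equations and using (c), we get $\epsilon_0\epsilon_s=-1$. But
$|r_st-t| \leq 1/4$ by (b), so the integer $\lceil \min(t,r_st) \rceil$ lies in both
$W_0$ and $W_s$. This contradiction proves the claim.

Each $W_i$ is a block of consecutive integers, so some $W_i$ contains a sign change
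$n$. By (a),
$$
n \leq r_it+H \leq x \qquad \mbox{and} \qquad |t-n/r_i| \leq H/r_i \leq 2H.
$$
As $t$ was arbitrary, $(0,x/4]$ is covered by the intervals of length $4H$ centred
at the points $n/r_i$, where $0 \leq i \leq s$ and $n \leq x$ is a sign change.
Comparing lengths gives $4H(s+1)N(x) \geq x/4$. \qed

\section{Proof of Proposition \ref{prop_2}.}\label{prop_2_section}

By (\ref{trivial}) there is a sign change $m$ with $2^k \leq m < q2^k$. List the
integers $km+j$ for $0 \leq j \leq k$, repeating each one $\binom{k}{j}$ times. Let
the $a_i$ be the entries with $j$ even and the $b_i$ the entries with $j$ odd, in any
order. There are $s=2^{k-1}$ entries of each kind, all at most
$k(m+1) \leq qk2^k$, and $r_s$ is the product (\ref{product}).

(a) All entries lie in $[km,k(m+1)]$, so $|\log(a_i/b_i)| \leq 1/m \leq 2^{-k}$.
Hence $|\log r_i| \leq s2^{-k} = 1/2 < \log 2$.

(b) Since $k$ is even, $\log r_s$ is the $k$th forward difference of $\log y$ at
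$y=km$. The $k$th derivative of $\log y$ is $-(k-1)!/y^k$, so applying the
fundamental theorem of calculus $k$ times gives
$$
\log r_s = -\int_0^1\!\cdots\!\int_0^1
\frac{(k-1)!\;dy_1\cdots dy_k}{(km+y_1+\cdots+y_k)^k}.
$$
Therefore
$$
0\ <\ 1-r_s\ \leq\ -\log r_s\ \leq\ \frac{(k-1)!}{(km)^k}\ \leq\ m^{-k}\ \leq\
2^{-k^2}\ \leq\ \frac{1}{x}.
$$

(c) Since $k$ is a power of $2$, repeated squaring gives
$(1+z)^k \equiv 1+z^k \pmod 2$. Thus $\binom{k}{j}$ is odd only for $j=0$ and $j=k$,
and
$$
f(a_1b_1\cdots a_sb_s) = f(km)f(km+k) = f(m)f(m+1) = -1.
$$
This proves the proposition, and completes the proof of Theorem
\ref{main_theorem}. \qed

\section{Proof of the Refinement (\ref{log_bound}).}\label{log_section}

The chain above has length exponential in $k$. To shorten it, we replace the
binomial coefficients by two small sets with equal power sums, found by the standard
pigeonhole argument for the Prouhet--Tarry--Escott problem (see
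\cite[Chapter XXI]{hw}). Condition (c) then comes from the following lemma, which is
proved in Section \ref{lemma_section}.

\begin{lem}\label{recurrence_lemma}
Let $D$ and $M$ be positive integers, and let $J \subseteq \{0,1,\ldots,D\}$ be a set
of even size containing $0$. Then there is an integer $n$ with
$M \leq n \leq q(M+2D)$ and $\prod_{j \in J} f(n+j)=-1$.
\end{lem}

Let $x$ be large, and put $D=\lceil \log^2 x \rceil$ and
$k=\lceil \log x/\log D \rceil+1$. Then $k \geq 2$ and $D^{k-1} \geq x$. Also
$k^2\log D=o(D)$, so $D^{k^2}<2^D$.

For each $A \subseteq \{0,\ldots,D-1\}$, the $k$ power sums $\sum_{j \in A} j^\ell$,
$0 \leq \ell<k$, are integers in $[0,D^k)$. Hence two distinct subsets $A$ and $B$
have the same power sums. This property survives the removal of common elements and
a common translation, so we may assume that $A$ and $B$ are disjoint and that
$0 \in A \cup B$. The case $\ell=0$ shows that they have the same size $s \leq D/2$.

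Take $n$ from Lemma \ref{recurrence_lemma}, with $J=A \cup B$ and $M=D^2$. Let the
$a_i$ be the numbers $n+j$ with $j \in A$, and the $b_i$ those with $j \in B$. All are
at most $H=2qD^2$, and (c) holds. Since $|\log(a_i/b_i)| \leq D/n \leq 1/D$, we have
$|\log r_i| \leq 1/2$, which gives (a). By Taylor's theorem,
$$
\log(n+j) = \log n+\sum_{\ell=1}^{k-1}\frac{(-1)^{\ell-1}j^\ell}{\ell n^\ell}+\theta_j,
\qquad |\theta_j| \leq \frac{(j/n)^k}{k} \leq \frac{D^{-k}}{2}.
$$
In $\log r_s$ everything cancels except the $\theta_j$. Hence
$|\log r_s| \leq sD^{-k} \leq 1/(2x)$, which gives (b). Proposition \ref{prop_1} now
yields $N(x) \geq x/(32qD^3)$, and (\ref{log_bound}) follows. \qed

\section{Proof of Lemma \ref{recurrence_lemma}.}\label{lemma_section}

We read a constant product of signs as a recurrence, as in
\cite[Lemma 7.1]{teravainen}, and compare that recurrence with its dilate. Related
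arguments appear in K\'atai's work \cite{katai}, and in \cite{gw} for the linear
complexity of the Liouville sequence.

Write $f=(-1)^g$, where $g$ takes values in $\mathbb{F}_2$, so that $g(qn)=g(n)+1$.
Let $P(z)=\sum_{j \in J} z^j \in \mathbb{F}_2[z]$ and $d=\deg P$, so that
$1 \leq d \leq D$. Let $T$ be the shift $(TG)(n)=G(n+1)$ on sequences
$G:\mathbb{Z} \to \mathbb{F}_2$, and let $V$ be the kernel of $P(T)$. Since $P(0)=1$,
the recurrence $P(T)G=0$ can be run in both directions from any $d$ consecutive
values. Thus $\dim V=d$, and $T$ is invertible on $V$.

Suppose that the lemma is false. Then $\sum_{j \in J} g(n+j)=0$ for
$M \leq n \leq q(M+2D)$, so $g$ agrees on this range with some $G \in V$. Put
$$
U(n)=G(qn)+G(n)+1.
$$
Then $U(n)=0$ for $M \leq n<M+2d$.

Let $Q$ be the characteristic polynomial of $T^q$ on $V$; it has degree $d$, and
$Q(0) \neq 0$. By the Cayley--Hamilton theorem $Q(T^q)G=0$, so $Q(T)$ annihilates the
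sequence $n \mapsto G(qn)$. The operator $P(T)$ annihilates $G$, and it annihilates
the constant $1$ because $|J|$ is even. Hence $P(T)Q(T)U=0$. This recurrence has
order $2d$ and can be run in both directions, and $U$ has $2d$ consecutive zeros, so
$U$ vanishes identically. But $U(0)=G(0)+G(0)+1=1$, a contradiction. \qed

\end{document}
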